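\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\numberwithin{equation}{section}

\title{Factor-of-iid Schreier decorations of lattices without hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Schreier decoration presents a $2d$-regular graph as a Schreier graph of the free group $F_d$. Bencs, Hrušková and Tóth proved that the grids $\Z^d$, $d\geq3$, and the four Archimedean lattices of even degree have finitary-factor-of-iid Schreier decorations with no infinite monochromatic paths.

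We give a short, self-contained proof which treats all these graphs at once. Finitely many periodic colourings are modified side by side, in larger and larger random balls, until they coincide. No percolation theory, hierarchy of clusters or analysis of boundaries is needed.
\end{abstract}

\section{Introduction}

Suppose that the edges of a $2d$-regular graph $G$ are oriented and coloured with $d$ colours. The result is called a \emph{Schreier decoration} if each colour enters each vertex once and leaves it once. Equivalently, the colours are $d$ permutations of the vertex set, so that $G$ becomes a Schreier graph of the free group $F_d$.

Finite $2d$-regular graphs have such decorations by Petersen's 2-factor theorem, and Tóth \cite{Toth} found invariant random ones on unimodular random graphs. A stronger demand is that the decoration be a \emph{finitary factor of iid}. Roughly speaking, the vertices then carry independent random labels, and each of them decorates its edges after reading finitely many labels, by a rule that respects every automorphism of $G$.

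Our purpose is to give a simple proof of the two main theorems of Bencs, Hrušková and Tóth.

\begin{theorem}[\cite{BHT}]\label{thm:archimedean}
If $\Lambda$ is the square, triangular, Kagomé or $(3,4,6,4)$ lattice, then $\Lambda$ has a Schreier decoration which is a finitary $\Aut(\Lambda)$-factor of iid and almost surely contains no infinite monochromatic path.
\end{theorem}

\begin{theorem}[\cite{BHT}]\label{thm:grid}
The same conclusion holds when $\Lambda$ is the $d$-dimensional grid $\Lambda_\square^d$ with $d\geq3$.
\end{theorem}

The original proof, which is the only one of the full statements known to us, first builds a hierarchy of nested finite clusters. This comes from critical percolation in the plane, and from an adaptation of the toast construction of Gao, Jackson, Krohne and Seward (see \cite[Theorem~5.5]{MU}) in higher dimensions. The hierarchy is then thickened, its levels are numbered cyclically, and periodic patterns on neighbouring clusters are joined along their boundaries, by rules that depend on the lattice. Grebík and Rozhoň \cite{GR}, Weilacher \cite{W}, and Chandgotia and Unger \cite{CU} solve the related problem of properly colouring the edges of the oriented grid with $2d$ colours. They too rely on toasts or, in \cite{W}, on asymptotic separation index~$1$.

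We avoid all such decompositions. Instead of choosing a periodic pattern for each region, we keep a whole finite family of patterns, each colouring the entire graph. At stage $n$ we pick sparse balls of radius about $K^n$, for a constant $K$, and alter the patterns inside them so that they all agree near the centres. Agreement is never lost, so the family coalesces into a single colouring. The outcome is the following criterion, whose terms are defined in Sections~\ref{sec:basics} and~\ref{sec:coalescence}.

\begin{theorem}\label{thm:criterion}
Let $G$ be a connected transitive $2d$-regular graph which is doubling and has a flexible family of colourings. Then $G$ has a Schreier decoration which is a finitary $\Aut(G)$-factor of iid and in which almost surely every monochromatic component is a finite cycle.
\end{theorem}

Several ingredients are borrowed. From \cite{BHT} we take the `interface' and `inner' patterns on grids and the triangular lattice, the use of the latter to transpose two colours of the former, the colourings of the other two lattices with monochromatic triangles, and the final orientation of finite cycles. Sparse random centres at growing scales are used in \cite{HSW} and \cite[Section~4.2]{BHT}. Recolouring a component on which two colourings differ is the Kempe chain trick, familiar also from disagreement percolation \cite{vdB}. Berlow and Hou \cite{BH} pass through chains of periodic colourings in the shells around toast pieces, much as we do around balls. Following all initial states until they agree is the idea behind coupling from the past \cite{PW}, applied to finitary codings in \cite{vdBS}. What we add is the observation that coalescence of a finite family can replace the hierarchy.

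Section~\ref{sec:basics} fixes the terminology and Section~\ref{sec:coalescence} proves Theorem~\ref{thm:criterion}. In Section~\ref{sec:lattices}, we write down a flexible family for each lattice, which gives Theorems~\ref{thm:archimedean} and~\ref{thm:grid}. Section~\ref{sec:remarks} contains two remarks and a question.

\section{Notation and basics}\label{sec:basics}

Throughout, $G=(V,E)$ is a connected, vertex-transitive, $2d$-regular graph. Distances and diameters are always measured in $G$. We write $B(x,r)$ for the set of vertices within distance $r$ of $x$, and $b(r)$ for its size. The graph is \emph{doubling} if $b(2r)/b(r)$ is bounded.

\subsection{Colourings}

A \emph{colouring} is a map $\alpha\colon E\to[d]=\{1,\dots,d\}$. It is \emph{balanced} if every vertex has exactly two edges of each colour. Two colourings \emph{agree at a vertex} $v$ if they coincide on all edges incident to $v$. We put
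\[
D(\alpha,\beta)=\{e\in E:\alpha(e)\neq\beta(e)\}.
\]
The \emph{components} of a set $F\subseteq E$ are those of the graph $(V,F)$, isolated vertices included. We call $F$ \emph{$s$-small} if all its components have diameter at most $s$, and \emph{bounded} if it is $s$-small for some $s$. A \emph{chain} is a sequence of colourings $\alpha_0,\dots,\alpha_\ell$ in which every $D(\alpha_{j-1},\alpha_j)$ is bounded.

\subsection{Factors of iid}

Give the vertices independent uniform labels $\omega(v)\in[0,1]$. The group $\Aut(G)$ acts on labellings, colourings and decorations by moving them along with the graph; for instance, $(\gamma.\alpha)(e)=\alpha(\gamma^{-1}.e)$. An \emph{$\Aut(G)$-factor of iid} is a measurable map $\Phi$, defined on an invariant set of labellings of full measure, such that $\Phi(\gamma.\omega)=\gamma.\Phi(\omega)$ for all $\gamma\in\Aut(G)$. It is \emph{finitary} if for every vertex $v$ and almost every $\omega$, there is a finite $R$ such that the labels in $B(v,R)$ determine $\Phi(\omega)$ on the edges at $v$.

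By splitting binary expansions, we regard each $\omega(v)$ as a sequence $\omega_0(v),\omega_1(v),\dots$ of independent uniform labels. We discard the null set on which two of the $\omega_n(v)$ are equal.

\section{Flexible families and their coalescence}\label{sec:coalescence}

\begin{defi}[Flexible family]\label{def:flexible}
A finite set $\PP$ of balanced colourings, whose members we call \emph{patterns}, is \emph{flexible} if
\begin{enumerate}[label=\textup{(F\arabic*)},nosep]
\item $\PP$ is invariant under $\Aut(G)$,
\item any two patterns are joined by a chain of patterns,
\item for every colour $i$, there is a pattern $\alpha$ whose colour class $\alpha^{-1}(i)$ is bounded.
\end{enumerate}
\end{defi}

\subsection{Switching along a chain}

A chain allows us to pass from one colouring inside a ball to another one outside a larger ball.

\begin{lemma}\label{lem:switch}
Let $\alpha_0,\dots,\alpha_\ell$ be colourings such that every $D(\alpha_{j-1},\alpha_j)$ is $s$-small, and let $x\in V$ and $r\geq0$. Start from $\alpha_0$, and for $j=1,\dots,\ell$ in turn, recolour according to $\alpha_j$ the edges of all components of $D(\alpha_{j-1},\alpha_j)$ that miss $B(x,r+(j-1)s)$. The resulting colouring agrees
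\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item with $\alpha_0$ at every vertex of $B(x,r)$,
\item with $\alpha_\ell$ at every vertex outside $B(x,r+\ell s)$,
\item at each vertex with at least one of $\alpha_0,\dots,\alpha_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Let $B=B(x,r+(\ell-1)s)$. The last step changes nothing at the vertices of $B$, so (a) persists, and so does (c) on $B$. At a vertex $v\notin B$, the colouring agrees with $\alpha_{\ell-1}$ before the last step. All edges of $D(\alpha_{\ell-1},\alpha_\ell)$ at $v$ lie in the component of $v$. Hence afterwards the colouring agrees at $v$ with $\alpha_\ell$ if this component misses $B$, and with $\alpha_{\ell-1}$ otherwise. This proves (c). If $v\notin B(x,r+\ell s)$, then its component does miss $B$, which proves (b).
\end{proof}

\subsection{Making the patterns coalesce}

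\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\PP$ be flexible. Choose an integer $s_0\geq1$ such that all bounded sets among the finitely many $D(\alpha,\beta)$ and $\alpha^{-1}(i)$, where $\alpha,\beta\in\PP$ and $i\in[d]$, are $s_0$-small. Take it so large that any two distinct patterns differ on an edge inside $B(x,s_0)$. By transitivity and (F1), if this holds for one vertex $x$, it holds for all. Put
\[
m=|\PP|+1,\qquad K=2m+2,\qquad s_n=K^ns_0.
\]
For every pattern $\alpha$, we construct balanced colourings $\alpha=\alpha^0,\alpha^1,\alpha^2,\dots$ such that for all $\alpha,\beta\in\PP$ and $i\in[d]$,
\begin{equation}\label{eq:invariant}
\begin{aligned}
D(\alpha,\beta)\text{ is bounded}&\ \Longrightarrow\ D(\alpha^n,\beta^n)\text{ is $s_n$-small},\\
\alpha^{-1}(i)\text{ is bounded}&\ \Longrightarrow\ (\alpha^n)^{-1}(i)\text{ is $s_n$-small}.
\end{aligned}
\end{equation}
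This holds for $n=0$. Steps 1--3 describe stage $n$, which produces the $\alpha^{n+1}$ from the $\alpha^n$. The \emph{colour of stage $n$} is the $i\in[d]$ with $i\equiv n\pmod d$.

\begin{enumerate}[label=\textbf{Step \arabic*.},wide,labelindent=0pt]

\item\textbf{Centres and their choices.}
A vertex $x$ is a \emph{centre} if $\omega_n(x)$ is the largest $\omega_n$-label in $B(x,s_{n+1})$, and its \emph{zone} is then $B(x,ms_n)$. Distinct centres are more than $s_{n+1}$ apart, so distinct zones are more than $2s_n$ apart.

Each centre $x$ orders the vertices of $B(x,s_0)$ by their $\omega_n$-labels. This orders the edges inside that ball lexicographically, and in turn orders the patterns lexicographically by their colours on these edges. Let $\tau_x$ be the first pattern in which the colour of the stage has a bounded class; it exists by (F3). For every $\alpha\in\PP$, the centre also takes the lexicographically first among the shortest chains of patterns
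\[
\tau_x=\alpha_0,\alpha_1,\dots,\alpha_\ell=\alpha.
\]
Such a chain exists by (F2), and $\ell\leq|\PP|-1=m-2$.

\item\textbf{Switching in the zones.}
By \eqref{eq:invariant}, we may apply Lemma~\ref{lem:switch} to $\alpha_0^n,\dots,\alpha_\ell^n$ at $x$, with $r=2s_n$ and $s=s_n$. Since $r+\ell s\leq ms_n$, the resulting colouring differs from $\alpha^n$ only on edges with both ends in the zone of $x$. The zones are disjoint, so we can make these changes to $\alpha^n$ in all of them simultaneously. Call the result $\alpha^{n+1}$. By parts (a) and (c) of the lemma,
\begin{enumerate}[label=(\Alph*),topsep=4pt,itemsep=0pt,leftmargin=3em]
\item for every centre $x$, all the $\alpha^{n+1}$, $\alpha\in\PP$, agree with $\tau_x^n$ at every vertex of $B(x,2s_n)$;
\item at each vertex, $\alpha^{n+1}$ agrees with $\beta^n$ for some $\beta\in\PP$.
\end{enumerate}
In particular, $\alpha^{n+1}$ is balanced by (B).

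\item\textbf{Small sets stay small.}
Let $F$ be one of the $s_n$-small sets in \eqref{eq:invariant}, and $F'$ the corresponding set for $n+1$. They differ only in edges inside zones, so a component of $F'$ that meets no zone is a component of $F$. For a centre $x$, let $Z$ be the union of the components of $F$ that meet the zone of $x$. Then $Z\subseteq B(x,(m+1)s_n)$, so $Z$ meets no other zone, and hence no edge of $F'$ leaves $Z$. A component of $F'$ meeting the zone of $x$ therefore has diameter at most $2(m+1)s_n=s_{n+1}$. This proves \eqref{eq:invariant} for $n+1$.

\item\textbf{The limit and its cycles.}
Say that $v$ is \emph{caught} at stage $n$ if $B(v,s_n)$ contains a centre of that stage. This ball contains at most one centre, and each vertex is a centre with probability $1/b(s_{n+1})$. So $v$ is caught with probability $b(s_n)/b(Ks_n)$, which by doubling is at least a constant $c>0$. Different stages use independent labels. Thus almost surely, every vertex is caught at some stage of each colour, and we restrict to this invariant event.

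Let $v$ be caught by the centre $x$ at a stage $n$ of colour $i$. By \eqref{eq:invariant}, the component of $v$ in colour $i$ of the balanced colouring $\tau_x^n$ is a finite cycle of diameter at most $s_n$. It therefore lies in $B(x,2s_n)$. By (A) and (B), all the colourings $\alpha^N$ with $N>n$ agree with $\tau_x^n$ at every vertex of this cycle. Consequently, the sequences $(\alpha^n)_{n\geq0}$ converge pointwise to one common balanced colouring, all of whose monochromatic components are finite cycles.

Orient each of these cycles cyclically, leading from its vertex with the largest $\omega_0$-label to the higher labelled of that vertex's two neighbours on the cycle. This gives a Schreier decoration $\Phi(\omega)$.

\item\textbf{$\Phi$ is a finitary factor.}
An automorphism $\gamma$ permutes the patterns by (F1) and preserves boundedness. It carries the centres, orders and chains chosen for $\omega$ to those chosen for $\gamma.\omega$, and Lemma~\ref{lem:switch} involves no further choice. By induction,
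\[
(\gamma.\alpha)^n(\gamma.\omega)=\gamma.\big(\alpha^n(\omega)\big).
\]
The limit does not depend on $\alpha$, and the orientation rule commutes with $\gamma$, so $\Phi(\gamma.\omega)=\gamma.\Phi(\omega)$.

Next, the labels in $B(v,2s_n)$ determine all the $\alpha^n$ at $v$, again by induction. Indeed, the labels in $B(v,2s_{n+1})$ tell whether $v$ lies in a zone of stage $n$, and if so, they give its centre and the chosen chains. The switching at $v$ then depends only on the colourings $\beta^n$ at the vertices of $B(v,s_n)$, because this ball contains the relevant components through $v$. These colourings are determined by the labels in $B(v,3s_n)\subseteq B(v,2s_{n+1})$.

Finally, suppose that $v$ is caught at a stage of each colour before stage $N$. By Step~4, the $d$ cycles through $v$ are already present in every $\alpha^N$ and lie in $B(v,s_N)$. So the labels in $B(v,3s_N)$ show that $v$ has been so caught, and determine these cycles with their orientations. They do so through finitely many comparisons, so $\Phi$ is measurable and finitary.\qedhere
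\end{enumerate}
\end{proof}

\section{Flexible families on grids and Archimedean lattices}\label{sec:lattices}

The graphs in Theorems~\ref{thm:archimedean} and~\ref{thm:grid} are connected and transitive. They are doubling because $b(r)$ has order $r^k$, where $k$ is the dimension. We use the standard fact that their automorphisms are induced by isometries of their usual Euclidean drawings. By Theorem~\ref{thm:criterion}, it only remains to find a flexible family on each of them.

\subsection{The grids and the triangular lattice}

\begin{proof}[Proof of Theorem~\ref{thm:grid}, and of Theorem~\ref{thm:archimedean} for the square and triangular lattices]
In suitable coordinates, each of these graphs has vertex set $\Z^k$ and edges $\{z,z+v_i\}$, $i\in[d]$, where $d\geq2$. For the grids, including the square lattice, the \emph{directions} $v_i$ form the standard basis. For the triangular lattice, they are $(1,0)$, $(0,1)$ and $(1,1)$. In either case, any two directions belong to a common basis of $\Z^k$.

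Call a colouring \emph{straight} if it is given by a bijection between directions and colours, and \emph{periodic} if it is invariant under translations by $2\Z^k$. Let $\PP$ consist of all colourings that can be reached from a straight one by a chain of periodic balanced colourings. There are only finitely many periodic colourings, so $\PP$ is finite. Automorphisms are affine bijections of $\Z^k$ which permute the directions up to sign. They thus preserve straightness, periodicity and chains, and (F1) follows.

Let $\sigma$ be straight, and let $p\neq q$ be the colours it gives to $v_i$ and $v_j$. Write $z_i,z_j$ for the corresponding coordinates of $z$ in a basis containing $v_i$ and $v_j$. For $\varepsilon\in\{0,1\}$, consider the perfect matchings
\[
M_\varepsilon=\big\{\{z,z+v_i\}:z_i\equiv\varepsilon \bmod 2\big\},\qquad
N_\varepsilon=\big\{\{z,z+v_j\}:z_j\equiv\varepsilon \bmod 2\big\}.
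\]
Each of the four sets $M_\varepsilon\cup N_\delta$ is a vertex-disjoint union of 4-cycles, and so is bounded. Define periodic balanced colourings $\kappa$ and $\sigma'$ by the following table, leaving all other edges as in $\sigma$ (see Figure~\ref{fig:chain}).
\[
\begin{array}{l|cccc}
 & M_0 & M_1 & N_0 & N_1\\ \hline
\sigma & p & p & q & q\\
\kappa & q & p & p & q\\
\sigma' & q & q & p & p
\end{array}
\]
Then $D(\sigma,\kappa)=M_0\cup N_0$ and $D(\kappa,\sigma')=M_1\cup N_1$. So $\sigma,\kappa,\sigma'$ is a chain, and it ends in the straight colouring with $p$ and $q$ transposed. Transpositions generate all permutations of the colours, which gives (F2). The class $\kappa^{-1}(p)=M_1\cup N_0$ is bounded and $p$ was arbitrary, which gives (F3).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.65,cp/.style={red,dashed,thick},cq/.style={blue,thick}]
\foreach \xx/\Ma/\Mb/\Na/\Nb in {0/cp/cp/cq/cq,6/cq/cp/cp/cq,12/cq/cq/cp/cp}{
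  \foreach \uu in {0,...,4}{
    \foreach \ww in {0,2}{
      \draw[\Ma] (\xx+\ww,\uu) -- ++(1,0);
      \draw[\Mb] (\xx+\ww+1,\uu) -- ++(1,0);
      \draw[\Na] (\xx+\uu,\ww) -- ++(0,1);
      \draw[\Nb] (\xx+\uu,\ww+1) -- ++(0,1);
    }
  }
}
\node at (2,-.7) {$\sigma$};
\node at (8,-.7) {$\kappa$};
\node at (14,-.7) {$\sigma'$};
\end{tikzpicture}
\caption{Transposing $p$ (dashed) and $q$ (solid). Consecutive colourings differ on disjoint 4-cycles.}
\label{fig:chain}
\end{figure}

\subsection{The Kagomé and $(3,4,6,4)$ lattices}

\begin{proof}[Proof of Theorem~\ref{thm:archimedean} for the Kagomé lattice]
Let $\alpha$ give colour 1 to the upward triangles and colour 2 to the downward ones. The hexagonal faces partition the edges, and the colours of $\alpha$ alternate around each hexagon. Exchanging the two colours on any set of hexagons therefore gives a balanced colouring.

The hexagons, two being adjacent when they share a vertex, form a triangular lattice. This lattice has a unique partition into three independent sets. So the hexagons fall into three classes, each consisting of vertex-disjoint hexagons, and automorphisms permute these classes. Let $\PP$ be the set of eight colourings obtained from $\alpha$ by exchanging the colours on a union of classes. An automorphism either fixes $\alpha$ or exchanges its colours on all three classes, so (F1) holds. Changing one class at a time gives (F2), and $\alpha$ itself witnesses (F3).
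\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:archimedean} for the $(3,4,6,4)$ lattice]
Each vertex lies on one triangle and one hexagon, and these faces partition the edges. As in \cite{BHT}, give colour 1 to the triangles and colour 2 to the hexagons. This colouring is balanced and invariant, and both its colour classes are bounded, so it forms a flexible family on its own.
\end{proof}

\section{Remarks and an open question}\label{sec:remarks}

\begin{remark}
The proof is quantitative. By Steps 4 and 5, for every $t\geq1$, the labels in $B(v,3K^{dt}s_0)$ determine the $d$ oriented cycles through $v$ with probability at least $1-d(1-c)^t$. The coding radius and the lengths of these cycles thus have polynomially decaying tails. Our exponent is poor; see \cite{GR} for much sharper bounds on toast constructions in grids.
\end{remark}

\begin{remark}
The flexible family cannot be omitted from Theorem~\ref{thm:criterion}. The product of $K_{2d-1}$ with the bi-infinite path is transitive and doubling, but it has no factor-of-iid Schreier decoration \cite{BHT}.
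\end{remark}

That example has two ends, which suggests the following.

\begin{question}
Does the conclusion of Theorem~\ref{thm:criterion} hold for every one-ended transitive $2d$-regular graph which is doubling?
\end{question}

\end{document}
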